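# A short proof of the Disertori–Pinson–Spencer theorem on the density of states of random band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disertori, Pinson and Spencer proved that the averaged density of states of a three-dimensional Gaussian band matrix of large fixed width $W$ is smooth and within $O(W^{-2})$ of the semicircle law, uniformly in the volume. We give a short, self-contained proof. Their inductive cluster expansion is replaced by inclusion–exclusion and the Schwarz lemma. Their large-field analysis is replaced by one application of the Gaussian transport inequality. No Grassmann variables are used. We obtain the precision $W^{-2}$ for every derivative, and we correct their two-point bound at short distances.

## 1. Introduction

Let $\Lambda$ be a box in $\mathbb Z^3$ with periodic boundary conditions and all sides at least $W$. Let $|x-y|$ be the periodic sup-distance. Put $L=-W^2\Delta$ and $J=(L+1)^{-1}$. Let $H$ be the centred Gaussian Hermitian matrix with $\mathbb E H_{xy}H_{y'x'}=\delta_{xx'}\delta_{yy'}J_{xy}$. For $\operatorname{Im}z>0$ put $G=(z-H)^{-1}$ and
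$$g=\mathbb E G_{00},\qquad R_x=\mathbb E\,G_{0x}G_{x0},\qquad m=\tfrac12\big(z-i\sqrt{4-z^2}\big),\qquad B=(L+1-m^2)^{-1}.$$
Thus $m+1/m=z$. The averaged density of states is $\rho_\Lambda(E)=-\pi^{-1}\operatorname{Im}g(E+i0)$, and the semicircle density is $\rho_{sc}(E)=-\pi^{-1}\operatorname{Im}m(E)$.

### Known results

Theorem 1 of [DPS] states that for large $W$ and $0<\eta<|E|\le1.8$, uniformly in $\Lambda$,
$$|\partial_E^n\rho_\Lambda|\le K_n\ \ (n<n_0(W)),\qquad|\rho_\Lambda-\rho_{sc}|\le KW^{-2},\qquad|R_x|\le KW^{-3}e^{-c|x|/W}\ \ (x\ne0),\tag{1}$$
where $n_0(W)\to\infty$. The proof uses a supersymmetric cluster expansion, related to that of [CFGK]. Disertori and Lager [DL] treated dimension two and made the expansion more compact, keeping its structure.

In dimension one there are transfer-operator proofs [SS, DLS]. Softer methods give an upper bound on the density in every dimension [PSSS]. The results of [DYYY] in dimensions $d\ge3$ require $W$ to grow like a power of the volume. I know of no proof in dimension three other than the one in [DPS].

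### The result

**Theorem 1.** There are constants $W_0,c,K,K_n>0$ such that the following holds for all $W\ge W_0$, all $\Lambda$ and all $|E|\le1.8$. The functions $g$ and $R_x$ extend holomorphically to the disc $|z-E|\le W^{-3}$, on which $|g-m|\le KW^{-2}$. At $z=E$,
$$|\partial_z^n(g-m)|\le K_nW^{-2}\qquad(n\ge0),\tag{2}$$
$$|R_x-m^4B_{0x}|\le KW^{-3}e^{-c|x|/W}\qquad(x\ne0).\tag{3}$$

Estimate (2) contains the first two bounds of (1), with no restriction on $n$ and including $E=0$.

The bounds pass to infinite volume. Indeed, by Wick's formula the moments $\mathbb E(H^j)_{00}$ converge as $\Lambda\uparrow\mathbb Z^3$ and are bounded by those of a standard Gaussian. So the averaged spectral measures converge weakly, and by (2) the densities converge on $[-1.8,1.8]$ with all derivatives.

**A correction.** By (3) and (4) below, the third bound of (1) holds for $|x|\ge W$, and
$$|R_x|\le KW^{-2}|x|^{-1}e^{-c|x|/W}\qquad\text{for all }x\ne0.$$
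For small $x$, the third bound as printed in the arXiv version of [DPS] is false. If $x$ is a neighbour of $0$, then $|B_{0x}|\ge cW^{-2}$ (see §2), so (3) gives $|R_x|\ge cW^{-2}$. The printed bound becomes true for all $x\neq0$ once the explicit term $m^4B_{0x}$ is subtracted.

### What is new

The main contribution is the proof.

| Step | In [DPS] | Here |
|---|---|---|
| Dual integral | Grassmann variables and supermatrices | An identity for second derivatives of a determinant |
| Large fields | Five regions per cube, Brascamp–Lieb, changes of covariance, tail bounds | One pointwise inequality and the transport inequality |
| Infinite volume | Inductive interpolation with three-propagator links, differentiated determinants, a Combes–Thomas bound, control of factorials | Inclusion–exclusion, Hadamard's inequality, the Schwarz lemma |
| Derivatives and powers of $W$ | Iterated integration by parts | One loop equation and Cauchy's estimate |

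The expansion creates no derivatives of the integrand, so no factorials arise.

Several ideas are taken from [DPS] and reproved here: the dual integral, its contour, its normalisation, and the suppression of the second saddle by the determinant. Deducing decay from analyticity goes back to [LP, DIS]. The use of a variational bound for large fields is in the spirit of [BGu].

## 2. Notation and three standard facts

The constants $K,c>0$ do not depend on $W,\Lambda,E$ and may change from line to line. We always take $W$ large. Vectors are identified with diagonal matrices. We write $A_S$ for a principal submatrix, and $A_S^{-1}$ for its inverse.

Fix $E$ and put
$$\mu=1-m^2,\qquad\kappa=\operatorname{Re}\mu,\qquad C=(L+\kappa)^{-1}.$$
At $z=E$ we have $|m|=1$ and $\kappa=2-E^2/2$. Let $\mathbb D$ be a disc about $E$ of small constant radius, on which $\kappa\ge\frac14$ and $\operatorname{Im}m\le-\frac14$. Let $\mathbb D'=\{|z-E|\le W^{-3}\}$. Throughout, $z\in\mathbb D$.

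A *field* is a family $\phi_x=(a_x,b_x)\in\mathbb R^2$. For a complex symmetric matrix $\tilde B$ with $\operatorname{Re}\tilde B^{-1}>0$, let $\mathbb E_{\tilde B}$ denote integration against
$$\det(2\pi\tilde B)^{-1}e^{-\phi\cdot\tilde B^{-1}\phi/2}\,d\phi,\qquad\text{where }\ \phi\cdot A\phi=a\cdot Aa+b\cdot Ab.$$
By Fourier transform, its marginal on a set $S$ is $\mathbb E_{\tilde B_S}$.

**Green's functions.** We have $\sum_yC_{xy}=1/\kappa$ and
$$|B_{xy}|\le C_{xy}\le\frac{Ke^{-c|x-y|/W}}{W^2(1+|x-y|)},\qquad(C^2)_{xy}\le KW^{-3}e^{-c|x-y|/W}.\tag{4}$$
To see this, write the resolvents as Laplace transforms of the heat kernel. On $\mathbb Z^3$, use the bound $e^{s\Delta}(0,x)\le K(1+s)^{-3/2}e^{2s\theta^2-\theta|x|}$, valid for $0\le\theta\le1$, with $\theta=c/W+\frac12(1+s)^{-1/2}$. Then periodise.

For a neighbour $x$ of $0$, the random walk expansion gives $C_{0x}\ge W^2(6W^2+\kappa)^{-2}$. Also $|B_{0x}-C_{0x}|\le K(C^2)_{0x}$. Hence $|B_{0x}|\ge cW^{-2}$, as claimed above.

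**Poincaré and Sobolev inequalities.** Let $h$ be a function with mean $\bar h$ on a box in $\mathbb Z^3$ with sides in $[r,2r]$. Expansion in the cosine basis gives
$$\|h-\bar h\|_2\le Kr\|\nabla h\|_2,\qquad\|h-\bar h\|_\infty\le K\|\nabla h\|_2.\tag{5}$$

**The transport inequality** ([T], in the dual form of [BGö]). Let $f$ be integrable and let $\Phi$ be measurable with values in $[-\infty,\infty)$. Then
$$\Phi(\xi+h)\le f(\xi)+\tfrac12h\cdot C^{-1}h\ \text{ for all fields }\xi,h\quad\Longrightarrow\quad\mathbb E_Ce^\Phi\le e^{\mathbb E_Cf}.\tag{6}$$
We recall the proof from [BL]. If $\gamma$ is the density of $\mathbb E_C$ and $0<\theta<1$, the hypothesis gives
$$(e^{(1-\theta)\Phi}\gamma)(\phi)^\theta\,(e^{-\theta f}\gamma)(\xi)^{1-\theta}\le\gamma(\theta\phi+(1-\theta)\xi).$$
The Prékopa–Leindler inequality yields $(\mathbb E_Ce^{(1-\theta)\Phi})^\theta(\mathbb E_Ce^{-\theta f})^{1-\theta}\le1$. Apply Jensen's inequality to the second factor and let $\theta\to0$.

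## 3. Reduction to Gaussian integrals of a determinant

For small $u,u'\in\mathbb C^\Lambda$, define at each site $\alpha=m(a-u)$, $\beta=m(ib-u')$ and
$$p=\frac{1-\beta}{1-\alpha}\,e^{\beta-\alpha-m^2|\phi|^2/2},\qquad q=pD,\qquad D=m^2\Big(1-\frac1{(1-\alpha)(1-\beta)}\Big).$$
Since $|1-\alpha|\ge c$, both $p$ and $q$ are smooth. For $u=u'=0$ and small $\phi$,
$$p=1+\tfrac13m^3(a^3+ib^3)+O(|\phi|^4),\qquad q=-m^3(a+ib)+O(|\phi|^2).\tag{7}$$

**Lemma 2.** (a) If $\operatorname{Im}z>0$ and $u,u'$ are small enough, then
$$\Psi(u,u'):=e^{m\sum_x(u_x-u_x')}\,\mathbb E\frac{\det(z+u'-H)}{\det(z+u-H)}=\mathbb E_B\det(p+qB).$$
(b) Let $\tilde B$ be a complex symmetric matrix on any finite set, with $\operatorname{Re}\tilde B^{-1}\ge\kappa-\frac18$. If $u=u'$ is small, then $\mathbb E_{\tilde B}\det(p+q\tilde B)=1$.

*Proof.* In this proof $J$ is any real positive definite $n\times n$ matrix with positive entries, and $H$ is the associated random matrix.

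For every matrix $A$ we have $\mathbb E\det(A-H)=\mathbb E_J\det(A-ib)$. Indeed, with $\partial_{xy}=\partial/\partial A_{xy}$, Wick's formula expresses the two sides as
$$e^{\frac12\sum J_{xy}\partial_{xy}\partial_{yx}}\det A\qquad\text{and}\qquad e^{-\frac12\sum J_{xy}\partial_{xx}\partial_{yy}}\det A.$$
These agree because $(\partial_{xy}\partial_{yx}+\partial_{xx}\partial_{yy})\det A=0$.

Let $w,w'\in\mathbb C^n$ with $\operatorname{Im}w_x>0$. Write $\det(w-H)^{-1}=(i\pi)^{-n}\int_{\mathbb C^n}e^{iv^*(w-H)v}dv$ and $t_x=|v_x|^2$. In the average over $H$, the factor $e^{-iv^*Hv}$ produces $e^{-t\cdot Jt/2}=\mathbb E_Je^{-ia\cdot t}$ and shifts $H_{xy}$ by $-iv_xJ_{xy}\bar v_y$. The matrices $vJ\bar v$ and $tJ$ have the same principal minors. Therefore
$$\mathbb E\frac{\det(w'-H)}{\det(w-H)}=i^{-n}\,\mathbb E_J\int_{\mathbb R_+^n}e^{i(w-a)\cdot t}\det(w'-ib+itJ)\,dt=\mathbb E_J\det\Big(\frac{w'-ib}{w-a}-\frac1{(w-a)^2}J\Big),$$
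where we integrated row by row.

Now take $\lambda_x=m\sum_yJ_{xy}$, $w=m^{-1}+\lambda+u$ and $w'=m^{-1}+\lambda+u'$. Shift the contours by $a\to a+\lambda$ and $ib\to ib+\lambda$. No pole is crossed, since $\operatorname{Im}\lambda_x<0$. The Gaussian density gains the factor $e^{-m\sum(a_x-ib_x)}$. With $A=J^{-1}-m^2$ we obtain
$$e^{m\sum(u_x-u'_x)}\,\mathbb E\frac{\det(w'-H)}{\det(w-H)}=\int e^{-\phi\cdot A\phi/2}\det(pA+q)\,\frac{d\phi}{(2\pi)^n}.$$
For the original $J$, whose row sums are $1$, this is (a).

The right side is holomorphic on the convex set of symmetric $A$ with $\operatorname{Re}(A+m^2)>0$. When $u=u'$, it equals $1$ for all $J$ as above with small entries, since then $\operatorname{Im}w_x>0$. These $J^{-1}$ fill an open set of real symmetric matrices. So the right side is identically $1$, which gives (b). ∎

**The loop equation.** Let $G=(z+u-H)^{-1}$, $g_y=\mathbb EG_{yy}$ and
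$$T_y(u)=\sum_wJ_{yw}\,\mathbb E(G_{yy}-m)(G_{ww}-m).$$
Gaussian integration by parts gives $(z+u_y)g_y=1+\sum_wJ_{yw}\mathbb EG_{yy}G_{ww}$. Since $z=m+1/m$ and $(1-m^2J)^{-1}=1+m^2B$, this reads
$$g_y-m=m\sum_w(1+m^2B)_{yw}\big(T_w(u)-u_wg_w\big).$$
Put $T=T_0(0)$ and $T'_x=\partial_{u_x}T_0(0)$. Using translation invariance and $R_x=-\partial_{u_x}g_0$, we get
$$g-m=\frac m\mu\,T,\qquad R_x=m^3gB_{0x}-mT'_x-m^3\sum_wB_{0w}T'_{x-w}\quad(x\ne0).\tag{8}$$
By (4) and (8), Theorem 1 follows from the next proposition.

**Proposition 3.** The functions $T$ and $T'_x$ extend holomorphically to $\mathbb D$, and $|T|\le KW^{-2}$ on $\mathbb D'$. At $z=E$,
$$|\partial_z^nT|\le K_nW^{-2},\qquad|T'_0|\le KW^{-1},\qquad|T'_x|\le KW^{-3}e^{-c|x|/W}\quad(x\ne0).$$

**The three integrals.** We have $T_0(u)=-\sum_wJ_{0w}\partial_{u'_w}\partial_{u_0}\Psi$ at $u'=u$. The integrand in Lemma 2(a) is $e^{-\phi\cdot J^{-1}\phi/2}$ times a function of $(a-u,b+iu')$. So integration by parts replaces $\sum_wJ_{0w}\partial_{u'_w}$ by $ib_0$. Hence, at $u=u'=0$,
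$$T=\mathbb E_B\big[-ib_0\,\partial_{u_0}\det(p+qB)\big],\qquad T'_x=\mathbb E_B\big[-ib_0(\partial_{u_x}+\partial_{u'_x})\partial_{u_0}\det(p+qB)\big].$$
These integrals are holomorphic on $\mathbb D$. From now on $u=u'=0$.

Each integral has the form $\mathbb E_B\det P$, where $P$ is $p+qB$ with the rows in a set $X$ of *marked* sites modified. We attach an exponent $k$ to each:

- for $T$: $X=\{0\}$ and $k=2$;
- for $T'_0$: $X=\{0\}$ and $k=1$;
- for $T'_x$ with $x\ne0$: $X=\{0,x\}$ and $k=3$.

Call a symmetric matrix $\tilde B$ on $\Lambda$ *admissible* if it has the same diagonal as $B$ and $\|\tilde B-B\|\le W^{-10}$. We allow any such $\tilde B$ in place of $B$ in $P$. By (4), its rows have Euclidean norm at most $KW^{-3/2}$. Also, $\partial_up$ and $\partial_{u'}p$ vanish at $\phi=0$. Hence in all three cases
$$\prod_{y\in X}\|\text{row }y\text{ of }P\|\le K\omega^ke^{K\omega^2},\qquad\omega=W^{-1}+\max_{y\in X}|\phi_y|.\tag{9}$$

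## 4. Gaussian estimates

Partition $\Lambda$ into boxes, called *blocks*, with sides in $[\delta W,2\delta W]$. The small constant $\delta$ is fixed in the proof of Lemma 6.

The first lemma replaces the complex Gaussian by a real one, at a constant cost per block.

**Lemma 4.** Let $\tilde B$ be admissible and let $S\subset\Lambda$ meet $n$ blocks. Then $\operatorname{Re}\tilde B_S^{-1}\ge C_S^{-1}-W^{-5}$ and $|\det\tilde B_S|\ge K^{-n}\det C_S$. Consequently, if $\Phi$ depends only on the field in $S$,
$$|\mathbb E_{\tilde B}\Phi|\le K^n\,\mathbb E_C\Big[|\Phi|\,e^{W^{-5}\sum_{x\in S}|\phi_x|^2}\Big].$$

*Proof.* Since $0\le L\le12W^2$, we have $\operatorname{Re}B\ge cW^{-2}$, and so $\|B_S^{-1}\|\le KW^2$. Passing from $B_S$ to $\tilde B_S$ therefore changes the inverse by $O(W^{-6})$ and the determinant by a factor $(1+O(W^{-8}))^{|S|}$. It remains to treat $B$.

For $a\in\mathbb R^S$, the vector $v=B_{\Lambda\times S}B_S^{-1}a$ extends $a$, and $a\cdot B_S^{-1}a=v^*B^{-1}v$. The real part is $v^*C^{-1}v$. This is at least its minimum over all extensions of $a$, which is $a\cdot C_S^{-1}a$.

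Let $C'=(L_{S^c}+\kappa)^{-1}\oplus0$, so that $0\le C'\le C$ as forms, and let $\nu=\operatorname{Im}\mu$. Jacobi's identity reads $\det B_S=\det(L_{S^c}+\mu)/\det(L+\mu)$, and similarly for $C_S$. Comparing ordered eigenvalues, we get
$$2\log\frac{\det C_S}{|\det B_S|}=\operatorname{Tr}\log(1+\nu^2C^2)-\operatorname{Tr}\log(1+\nu^2C'^2)\le\nu^2\operatorname{Tr}(C^2-C'^2)\le2\nu^2\operatorname{Tr}(C-C')C.$$
Decompose the killed random walk at its first visit to $S$. This gives $(C-C')_{xy}=\sum_{w\in S}\pi_{xw}C_{wy}$, with $\pi_{xw}\ge0$ and $\sum_w\pi_{xw}\le1$. So the last trace is at most $\sum_x\max_{w\in S}(C^2)_{wx}$, which is at most $Kn$ by (4). ∎

The modulus of the integrand has two wells, $0$ and $\phi_*=(0,b_*)$, where $b_*=\sqrt{4-E^2}$. One inequality covers both wells and all large fields. In it, $v$ will be the mean of the field over a block. Put $\psi(y)=\min(|y|^3,|y|^2)$.

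**Lemma 5.** Let $z\in\mathbb D'$. There is a function $F(\phi)\ge-K(1+|\phi|^2)$ on $\mathbb R^2$ such that each unmarked row $x$ of $P$ has norm at most $e^{F(\phi_x)}$. Moreover, if $\phi,v\in\mathbb R^2$ and $\sigma\in\{0,\phi_*\}$ is a well nearest to $v$, then
$$F(\phi)\le\tfrac\kappa2\big(|\phi|^2-|\phi-\sigma|^2\big)+\big(\tfrac\kappa2-c\big)|v-\sigma|^2+K\psi(\phi-v)+KW^{-3}-cW^{-2}1_{\sigma\ne0}.\tag{10}$$
The constants do not depend on $\delta$.

*Proof.* **The wells.** Let $\hat p$ be $|p|$ with the factor $|1-\beta|$ replaced by $\max(|1-\beta|,\frac12)$. At $z=E$ we have $\log\hat p=\frac\kappa2|\phi|^2-U(\phi)$, where, with $t=b(b-b_*)\ge-1$,
$$2U=\big[a^2+Ea+\log(1-Ea+a^2)\big]+\big[t-\log\max(1+t,\tfrac14)\big].$$
For $z\in\mathbb D'$ the same formula holds up to $O(W^{-3}(1+|\phi|))$.

The first bracket has derivative $a(2a^2-Ea+4-E^2)/(1-Ea+a^2)$. The quadratic in the numerator is at least $4-\frac98E^2>0.3$, so this bracket is at least $ca^2$. The second bracket is at least $c\min(t^2,|t|)$. Thus
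$$U(\phi)\ge c\operatorname{dist}(\phi,\{0,\phi_*\})^2.$$

Put $V=\frac\kappa2|\phi-\sigma|^2-U$. By (7) and the symmetry $b\mapsto b_*-b$ of $U$,
$$V\le K\psi(\phi-\sigma)+KW^{-3}.$$
Let $r=|v-\sigma|$ and let $\theta$ be a small constant. If $|\phi-v|\le\theta r$, then $\phi$ is at distance at least $(1-\theta)r$ from both wells, so $V\le\frac\kappa2(1+\theta)^2r^2-c(1-\theta)^2r^2$. Otherwise $|\phi-\sigma|\le(1+1/\theta)|\phi-v|$. In both cases
$$V\le(\tfrac\kappa2-c)r^2+K\psi(\phi-v)+KW^{-3}.\tag{11}$$

**The rows.** If $|1-\beta|<\frac14$, the row norm is at most $|p|+KW^{-3/2}|q|\le\frac34\hat p$. Otherwise $|D|\le K$ and $|D(\phi)-D(\sigma)|\le K|\phi-\sigma|$ for either well. In that case the row norm is at most
$$|p|\exp\big(\operatorname{Re}(DB_{00})+KW^{-3}\big).$$
Now $D(0)=0$ and $D(\phi_*)=-\mu+O(W^{-3})$. Also $\operatorname{Re}(\mu B_{00})\ge cW^{-2}$, because
$$\operatorname{Re}\frac\mu{\lambda+\mu}=\frac{\kappa\lambda+|\mu|^2}{|\lambda+\mu|^2}\ge cW^{-2}\qquad(0\le\lambda\le12W^2).$$
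So we may take
$$F=\tfrac\kappa2|\phi|^2-U+KW^{-3}+W^{-2}\min\big(K|\phi|,\ K|\phi-\phi_*|-c\big).$$
Now (10) follows from (11) and $W^{-2}|\phi-\sigma|\le W^{-1}r^2+\psi(\phi-v)+2W^{-3}$. ∎

Put $\varepsilon=W^{-1/4}$ and $\tau=W^{1/10}$. For a block $Q$, with sums and norms taken over $Q$, define
$$\Gamma_Q=\|\phi\|_4^2+\Big|\sum a_x^3\Big|+\Big|\sum b_x^3\Big|+W^{-2}\Big|\sum\phi_x\Big|.$$
Call $Q$ *good* if $\Gamma_Q\le\varepsilon$, and *bad* otherwise. This notion does not depend on $z$. For any fixed constant $K_*$, put
$$\Pi_Q=e^{\sum F(\phi_x)},\qquad M_Q=e^{W^{-5}\|\phi\|_2^2}\prod_{x\in X\cap Q}(1+W|\phi_x|)^4e^{K_*|\phi_x|^2}.$$

**Lemma 6.** Let $Y'\subset\mathcal V$ be sets of blocks. If $z\in\mathbb D'$, or if $z\in\mathbb D$ and $Y'=\emptyset$, then
$$\mathbb E_C\prod_{Q\in\mathcal V}M_Q\prod_{Q\in Y'}1_{Q\text{ bad}}\,(1+\Pi_Q)\le K^{|\mathcal V|}e^{-\tau|Y'|}.$$

*Proof.* Fix a block $Q$ with $N$ sites. Bars denote means over $Q$. Write $\phi=\xi+h$ and $\|h\|_Q^2=\kappa\|h\|_2^2+W^2\|\nabla h\|_2^2$, using only edges inside $Q$. Then $\sum_Q\|h\|_Q^2\le h\cdot C^{-1}h$, and (5) gives $\|h\|_\infty\le KW^{-1}\|h\|_Q$.

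The letter $f$ denotes any integrable function of $\xi$ with $\mathbb E_Cf\le K$. By (4), the following are such functions:
$$\sum|\xi_x|^3,\qquad N|\bar\xi|^2,\qquad N\bar\xi\cdot\phi_*,\qquad W^2|\xi_x|^2,\qquad W^{1/2}\Gamma_Q(\xi).$$
The third has mean zero. For the last, use $\mathbb E_C\|\phi\|_4^4\le K/W$ and Wick's formula, which gives $\mathbb E_C(\sum a_x^3)^2\le15C_{00}^2\sum_{x,y\in Q}C_{xy}\le K/W$.

Split $1+\Pi_Q$ into three terms $\Theta$, each with an associated well $\sigma$. The first is $\Theta=1$, with $\sigma=0$. The other two are $\Pi_Q$ times the indicator that $\sigma$ is the well nearest to $\bar\phi$, with ties going to $0$. We claim that in each case, for all $\xi$ and $h$,
$$\log(M_Q\Theta)+\tau1_{Q\text{ bad}}\le f(\xi)+\tfrac12\|h\|_Q^2.\tag{12}$$
The lemma follows from this. Take $\Theta=1$ for $Q\in\mathcal V\setminus Y'$, sum (12) over $\mathcal V$, and apply (6) to each of the $3^{|Y'|}$ terms.

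To prove (12), put $\mathcal E=\|h-\sigma\|_Q^2+W1_{\sigma\ne0}$.

*Step 1: $\log\Theta\le f+\frac12\|h\|_Q^2-c\,\mathcal E$.* This is trivial for $\Theta=1$. Otherwise sum (10) over $Q$ with $v=\bar\phi$:
$$\log\Theta\le\tfrac\kappa2N|\bar\phi|^2-cN|\bar\phi-\sigma|^2+K'\sum\psi(\phi_x-\bar\phi)+K-cW1_{\sigma\ne0}.$$
Here $K'$ does not depend on $\delta$. Since $\psi(y+y')\le8|y|^3+8|y'|^2$, the third term is at most $f+8K'\|h-\bar h\|_2^2$. By (5), we can fix $\delta$ so that this is at most $f+\frac14W^2\|\nabla h\|_2^2$.

The first two terms together are at most
$$\tfrac\kappa2N|\bar h|^2-cN|\bar h-\sigma|^2+\kappa N\bar\xi\cdot\sigma+KN|\bar\xi|^2.$$
Now use $N|\bar h|^2\le\|h\|_2^2$ and $\|h-\sigma\|_Q^2\le KN|\bar h-\sigma|^2+KW^2\|\nabla h\|_2^2$.

*Step 2: $\log M_Q+\tau1_{Q\text{ bad}}\le f+c\,\mathcal E$ for any prescribed $c>0$.* For $M_Q$, use
$$\log(1+W|\phi_x|)\le\log(1+W|\sigma|)+W|\xi_x|+K\|h-\sigma\|_Q,$$
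$$|\phi_x|^2\le3|\sigma|^2+3|\xi_x|^2+KW^{-2}\|h-\sigma\|_Q^2.$$
For the indicator, the case $\sigma\ne0$ is trivial because $\tau=o(W)$. Let $\sigma=0$, and suppose that $\Gamma_Q(\xi)\le W^{-2/5}$ and $\|h\|_Q\le W^{1/10}$. Then $\|h\|_4^2\le\|h\|_\infty\|h\|_2\le KW^{-4/5}$. By Cauchy–Schwarz,
$$\Gamma_Q(\xi+h)\le2\Gamma_Q(\xi)+2\|h\|_4^2+K\|h\|_2\big(\|\xi\|_4^2+\|h\|_4^2+W^{-1/2}\big)\le KW^{-3/10},$$
so $Q$ is good. Hence, for all $\xi$ and $h$,
$$\tau1_{Q\text{ bad}}\le W^{1/2}\Gamma_Q(\xi)+W^{-1/10}\|h\|_Q^2.$$

Adding the two steps gives (12). ∎

## 5. Inclusion–exclusion and the Schwarz lemma

For a set $Y$ of blocks, let $[Y]$ be the union of $X$ and the blocks of $Y$. Let $\mathcal V(Y)$ be the set of blocks that meet $[Y]$, so $|\mathcal V(Y)|\le|Y|+|X|$. Define
$$\Xi_Y=\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}\det P_{[Z]},\qquad A(Y)=\mathbb E_{\tilde B}\,\Xi_Y.$$
Inclusion–exclusion gives $\mathbb E_{\tilde B}\det P=\sum_YA(Y)$. We show that $A(Y)$ is small when $Y$ is large, and then that it is small when $Y$ is spread out.

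**Lemma 7.** For $z\in\mathbb D'$ and admissible $\tilde B$, we have $|A(Y)|\le KW^{-k-|Y|/5}$. For $\tilde B=B$ we also have $|\partial_z^nA(Y)|\le K_nW^{-k-|Y|/5}$ at $z=E$.

*Proof.* Write each unmarked row of $P_{[Y]}$ as $e_x+v_x$, where $e_x$ is the unit vector. For $x\in Q\in Y$, replace this row by $e_x+\lambda_Qv_x$. The determinant becomes a polynomial in the $\lambda_Q$. Taking the difference between $\lambda_Q=1$ and $\lambda_Q=0$ in every variable gives $\Xi_Y$.

If $Q$ is good, then $\|\phi\|_\infty^2\le\varepsilon$ and $\|\phi\|_2^2\le KW^{3/2}\varepsilon$ on $Q$. By (4) and (7), with sums over $Q\setminus X$,
$$\Big|\sum(v_x)_x\Big|=\Big|\sum(p_x-1+q_xB_{00})\Big|\le K\varepsilon,\qquad\sum\|v_x\|^2\le K\varepsilon^2.$$
So for $|\lambda|=1/\varepsilon$,
$$\prod\|e_x+\lambda v_x\|^2\le\exp\Big(2\operatorname{Re}\Big[\lambda\sum(v_x)_x\Big]+|\lambda|^2\sum\|v_x\|^2\Big)\le K.$$

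In each good block, write the difference as a Cauchy integral over $|\lambda|=1/\varepsilon$. The kernel is $d\lambda/(2\pi i\lambda(\lambda-1))$, whose total variation is at most $2\varepsilon$. Let $Y'$ be the set of bad blocks of $Y$. Hadamard's inequality, (9) and Lemma 5 give
$$|\Xi_Y|\le K\omega^ke^{K\omega^2}(K\varepsilon)^{|Y\setminus Y'|}\prod_{Q\in Y'}(1+\Pi_Q).$$
The lower bound on $F$ was used here to include the marked sites in $\Pi_Q$.

By Lemmas 4 and 6, the fields with a given $Y'$ contribute at most
$$K^{|Y|+1}W^{-k}\varepsilon^{|Y\setminus Y'|}e^{-\tau|Y'|}$$
to $|A(Y)|$. So the term $Y'=\emptyset$ is at most $KW^{-k-|Y|/5}$ on all of $\mathbb D$. The other terms sum to at most $Ke^{-\tau/2}W^{-k-|Y|/5}$ on $\mathbb D'$. This proves the first bound.

For $\tilde B=B$, both parts are holomorphic in $z$. Apply Cauchy's estimate to the first on $\mathbb D$ and to the second on $\mathbb D'$, and use $W^{3n}e^{-\tau/2}\le K_n$. ∎

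Let $\ell=K''W\log W$, with $K''$ a large constant. Give each pair of blocks $e=\{Q,Q'\}$ the length $d(e)=\lfloor\operatorname{dist}(Q,Q')/\ell\rfloor$. Let $t(Y)$ be the least total length of a spanning tree on $\mathcal V(Y)$.

**Lemma 8.** For $z\in\mathbb D'$ and $\tilde B=B$, we have $|A(Y)|\le KW^{-k-|Y|/5-t(Y)}$.

*Proof.* For each pair $e$ with $d(e)\ge1$, multiply the entries of $B$ between its two blocks by a complex variable $s_e$ with $|s_e|\le W^{d(e)}$. The resulting matrix $\tilde B$ is admissible, since by (4), for large $K''$,
$$\|\tilde B-B\|\le2\sum_{|y|\ge\ell}C_{0y}\,e^{|y|/(K''W)}\le W^{-10}.$$
So $A(Y)$ is holomorphic in $s$ and obeys Lemma 7 on this polydisc. It depends only on the pairs within $\mathcal V(Y)$.

Suppose that $\mathcal V(Y)$ splits into two nonempty classes, with $s_e=0$ for all pairs between them. We claim that $A(Y)=0$. Let $\mathcal V_1$ be the class that does not contain the block of $0$. In each term $\mathbb E_{\tilde B}\det P_{[Z]}$, both the measure and the determinant factorise. Lemma 2(b) applies to the factor belonging to $\mathcal V_1$, by Lemma 4.

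- If $\mathcal V_1$ contains a marked site $x$, this factor is $\partial_{u_x}1=0$.
- Otherwise $\mathcal V_1\subset Y$ and this factor is $1$, so the alternating sum over $Z\cap\mathcal V_1$ vanishes.

This proves the claim. Hence a monomial in $s$ occurs in the Taylor series of $A(Y)$ only if its pairs, together with the pairs of length $0$, connect $\mathcal V(Y)$.

Now put $s_e=\zeta^{d(e)}$ with $|\zeta|\le W$. As a function of $\zeta$, $A(Y)$ vanishes at $0$ to order at least $t(Y)$. The Schwarz lemma at $\zeta=1$ gives the factor $W^{-t(Y)}$. ∎

**Proof of Proposition 3.** Take $\tilde B=B$. For each block $Q$ we have $\sum_{Q'}2^{-d(Q,Q')}\le K\log^3W$. There are at most $4^j$ rooted plane trees with $j$ edges, and at most four sets $Y$ with a given $\mathcal V(Y)$. Summing over trees rooted at the block of $0$ gives
$$\sum_YW^{-|Y|/10}2^{-t(Y)}\le K\sum_{j\ge0}W^{-j/10}(K\log^3W)^{j+|X|-1}\le K(\log W)^{3(|X|-1)}.\tag{13}$$

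For $|X|=1$, Lemma 8 and (13) give $|T|\le KW^{-2}$ and $|T'_0|\le KW^{-1}$ on $\mathbb D'$.

For the derivatives of $T$, combine Lemma 7 with Cauchy's estimate applied to Lemma 8. At $z=E$,
$$|\partial_z^nA(Y)|\le K_nW^{-2-|Y|/5}\min(1,W^{3n-t(Y)})\le8^nK_nW^{-2-|Y|/5}\,2^{-t(Y)}.$$
Summing with (13) gives $|\partial_z^nT|\le K_nW^{-2}$, with one threshold $W_0$ for all $n$.

Finally, consider $T'_x$ with $x\ne0$, and put $j=|Y|+t(Y)$. Following a minimal tree from $0$ to $x$ shows that $|x|\le2\ell(j+2)$. If $j\ge1$, then $j\ge\frac12+|x|/(12\ell)$, and Lemma 8 gives
$$|A(Y)|\le KW^{-3-j/10}\,W^{-|Y|/10}2^{-t(Y)}.$$
By (13), these terms sum to at most $KW^{-3-|x|/(120\ell)}$.

If $j=0$, then $Y=\emptyset$ and $|x|\le4\ell$. The entries of $B$ are $O(W^{-2})$, so the $2\times2$ determinant is
$$\Xi_\emptyset=\det P_X=-im^4a_0b_0(a_x-ib_x)+O(\omega^4e^{K\omega^2}).$$
The cubic term is odd and integrates to zero. By Lemmas 4 and 6, $|A(\emptyset)|\le KW^{-4}\le KW^{-3-|x|/(4\ell)}$.

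Since $W^{-|x|/\ell}=e^{-|x|/(K''W)}$, we conclude that $|T'_x|\le KW^{-3}e^{-c|x|/W}$. This proves Proposition 3, and hence Theorem 1. ∎
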